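\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\lf}{\left\lfloor}
\newcommand{\rf}{\right\rfloor}
\newcommand{\lc}{\left\lceil}
\newcommand{\rc}{\right\rceil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\title[Integral representations on polydifferentials]{Integral representations of cyclic $p$-groups on relative holomorphic polydifferentials}
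\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose the modules of relative holomorphic polydifferentials, of every order, for lifts of Oort--Sekiguchi--Suwa type of any curve with an action of a cyclic $p$-group. Every action has such a lift. For odd $p$ these are the only lifts for which all the modules are direct sums of cyclic ones.
\end{abstract}

\thanks{{\bf keywords:} Automorphisms, Curves, Polydifferentials, Integral representations, Lifting. {\bf AMS subject classification} 14H37, 20C10}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G=\langle\sigma\rangle$ be a cyclic $p$-group acting faithfully on a smooth connected projective $k$-curve $X$ of genus $g\geq 2$. By a \emph{lift} we mean a smooth projective curve $\cX$ with an action of $G$ and special fibre $(X,G)$, over a complete noetherian local domain $R$ of characteristic zero with residue field $k$. We always assume that $R$ contains the $|G|$-th roots of unity. The dimension of $R$ is arbitrary, so components of deformation rings are allowed. The modules
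\[
M_n=H^0(\cX,\Omega_{\cX/R}^{\otimes n}),\qquad n\geq 1,
\]
are $R[G]$-\emph{lattices}, that is, $R[G]$-modules which are free of finite rank over $R$.

Both fibres of $M_n$ are understood. The generic fibre is given by the formula of Chevalley and Weil \cite{CW}. The special fibre was computed in \cite{VM}, \cite{Nak}, \cite{Kar}, and for groups with cyclic Sylow $p$-subgroups in \cite{BCK}, \cite{BW}. A lattice is not determined by its two fibres, however, and Karanikolopoulos and Kontogeorgis \cite{KK} raised the following

\begin{problem}
Decompose $M_n$ into indecomposable $R[G]$-modules.
\end{problem}

Their main theorem gives the answer when $n=1$, $|G|=p\neq2$, the quotient $X/G$ is a line with a single branch point, and $\cX$ is the family of Bertin and M\'ezard \cite{BM} over the Oort--Sekiguchi--Suwa (OSS) factor of the versal deformation ring. Later work treats the canonical ideal of that family \cite{CKK}, and lifts of $H^0(X,\Omega_X)$ as an abstract module \cite{DV}. In this article we remove the restrictions on $n$, $p$, $|G|$ and $X$, and we determine the lifts for which a decomposition of the same kind exists.

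We begin with the summands. Let $K$ be an algebraic closure of the fraction field of $R$ and let $\hat G=\mathrm{Hom}(G,R^\times)$. A bar denotes reduction to $k$. For $S\subset\hat G$ put
\[
\Pi_S(Z)=\prod_{\psi\in S}(Z-\psi(\sigma)),\qquad V_S=R[G]/(\Pi_S(\sigma))=R[Z]/(\Pi_S).
\]
In particular $V_{\hat G}=R[G]$ and $V_\emptyset=0$.

\begin{proposition}\label{VS}
For $S\neq\emptyset$ the lattice $V_S$ is indecomposable. Its reduction is a Jordan block of size $|S|$, and $V_S\otimes K$ is the sum of the characters in $S$. Every lattice that is cyclic as an $R[G]$-module is isomorphic to some $V_S$.
\end{proposition}

\begin{proof}
The polynomial $\Pi_S$ has distinct roots and reduces to $(Z-1)^{|S|}$. This gives the two fibres and the indecomposability. If $R[Z]/\mathfrak a$ is a lattice, then $\mathfrak a$ is contracted from $\mathrm{Frac}(R)[Z]$, where it is generated by a divisor $\Pi_S$ of $Z^{|G|}-1$. Since $\Pi_S$ is monic, $\mathfrak a=(\Pi_S)$.
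\end{proof}

As $R$ is complete, the Krull--Schmidt theorem holds for lattices.

Next we fix notation for the ramification. Let $x\in X$ have stabilizer $G_x$ of order $q=q_x=p^s$, with lower jumps $b_1<\dots<b_s$ and upper jumps $u_1<\dots<u_s$. Put $b_0=u_0=0$. The $u_i$ are integers, and for $1\le i\le s$ we have (\cite[Ch.~IV]{Se}, \cite{Ga})
\begin{equation}\label{jumps}
b_i-b_{i-1}=p^{i-1}(u_i-u_{i-1}),\qquad u_i\geq pu_{i-1},\qquad p\nmid b_i.
\end{equation}
For $0\leq j<q$ write $j=\sum_{i=1}^s j_ip^{i-1}$ with $0\leq j_i<p$, and put
\[
j^*=\sum_{i=1}^s j_ip^{s-i},\qquad w_j=\sum_{i=1}^s j_ip^{s-i}b_i .
\]
Thus $j^*$ is $j$ with its digits reversed. The exponent of the different at $x$ is $\dd_x=w_{q-1}+q-1$. Since $b_i\equiv b_s \pmod{p^i}$,
\begin{equation}\label{cong}
w_j\equiv b_sj^*,\qquad \dd_x\equiv-(b_s+1)\pmod q .
\end{equation}
Let $\cB\subset X$ contain one point above each branch point of $X\to Y=X/G$.

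A closed subscheme of $\cX$ that is finite over $R$ is a disjoint union of local schemes, so each of its $K$-points specializes to a well defined point of $X$. For $1\neq\gamma\in G_x$ the fixed scheme of $\gamma$ at $x$ is $\Spec R[[z]]/(\gamma z-z)$. It is finite free over $R$, and its generic fibre is \'etale. Hence the subgroup of index $p^{i-1}$ in $G_x$ has exactly $b_i+1$ fixed points in $\cX(K)$ that specialize to $x$. Let $\cF_x$ be the set of the $b_s+1$ points obtained for $i=s$; it is empty if $G_x=1$. For $P\in\cF_x$ let $G_P\subset G_x$ be the stabilizer, $e_P$ its order, and $\theta_P$ its character on the cotangent line at $P$.

\begin{definition}
A lift is \emph{of OSS type} if for every $x\in\cB$ there are a faithful character $\chi_x$ of $G_x$ and a point $P_x\in\cF_x$ fixed by $G_x$ such that
\[
\theta_P=\chi_x|_{G_P}\quad\text{for all }P\in\cF_x\setminus\{P_x\}.
\]
For such a lift and $1\leq a<q$ we write $V_{x,n,a}$ for the module $V_S$, of rank $a[G:G_x]$, with
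\[
S=\{\psi\in\hat G:\ \psi|_{G_x}=\chi_x^{\,n+j^*}\text{ for some }0\leq j<a\}.
\]
\end{definition}

The Bertin--M\'ezard family is of OSS type, see \S\ref{secKK}. Our main result is the following.

\begin{theorem}\label{main}
Let $\cX$ be a lift of OSS type. For $n\geq1$ put
\[
U_n=\bigoplus_{x\in\cB}\ \bigoplus_{a=1}^{q_x-1}V_{x,n,a}^{\,\delta_{x,n,a}},\qquad
\delta_{x,n,a}=\lf\frac{n\dd_x-w_{a-1}}{q_x}\rf-\lf\frac{n\dd_x-w_a}{q_x}\rf .
\]
\begin{enumerate}
\item For $n\geq2$ we have $M_n\cong R[G]^{\delta_n}\oplus U_n$, where
\[
\delta_n=(2n-1)(g_Y-1)+\sum_{x\in\cB}\lc\frac{(n-1)\dd_x}{q_x}\rc .
\]
\item Let $I$ be the largest of the groups $G_x$, $x\in X$, and let $S_I$ be the set of characters that are nontrivial on $I$. Then $U_1\cong V_{S_I}\oplus U_1'$ for some lattice $U_1'$, and
\[
M_1\cong
\begin{cases}
R[G]^{g_Y}\oplus U_1' & \text{if } I=G,\\
R[G]^{g_Y-1}\oplus V_{S_I\cup\{1\}}\oplus U_1' & \text{if } I\neq G.
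\end{cases}
\]
\end{enumerate}
\end{theorem}

Here $g_Y$ is the genus of $Y$. If $G_x=I\neq1$ then $V_{S_I}=V_{x,1,q_x-1}$, so $U_1'$ is obtained by lowering one multiplicity by one. The hypothesis of theorem \ref{main} puts no restriction on the special fibre:

\begin{theorem}\label{exist}
For every $(X,G)$ and every choice of faithful characters $\chi_x$, $x\in\cB$, there is a lift of OSS type with these characters over a finite extension of $W(k)$. The universal deformation ring of $(X,G)$ over $W(k)[\mu_{|G|}]$ has an irreducible component of characteristic zero over which the universal curve is of OSS type.
\end{theorem}

The hypothesis is also necessary, up to one configuration in characteristic two:

\begin{theorem}\label{converse}
For $p$ odd the following conditions on a lift $\cX$ are equivalent.
\begin{enumerate}
\item[(a)] $\cX$ is of OSS type.
\item[(b)] $M_n$ is a direct sum of cyclic $R[G]$-modules for all $n\geq2$.
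\item[(c)] $M_n$ is a direct sum of cyclic $R[G]$-modules for $2\leq n\leq|G|+1$.
\end{enumerate}
For $p=2$ the same holds if in {\rm(a)} one also allows the following at points $x$ with $q\geq8$ and $(b_1,b_2)=(1,3)$: for some faithful $\chi_x$ we have $\theta_P=\chi_x^{1+q/4}|_{G_P}$ at the two points with $e_P=q/2$, and $\theta_P=\chi_x|_{G_P}$ at all other points of $\cF_x$.
\end{theorem}

For the remaining lifts, indecomposable summands with decomposable reduction must occur. We give an example in \S\ref{secKlein}, but we do not classify them.

In section \ref{sec2} we split $M_n$, up to free summands, into lattices attached to the branch points; compare the local terms of Garnek \cite{Gar} in characteristic $p$. Their generic fibres are computed as by Chevalley and Weil, and their special fibres with the bases of Madden \cite{Mad} and Valentini--Madan \cite{VM}. The main observation is that for OSS type the two computations give the same numbers after reversal of digits, and that this coincidence determines the lattice.

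Theorem \ref{exist} is proved in section \ref{sec3}. The existence of some lift is the Oort conjecture, proved by Obus--Wewers \cite{OW} and Pop \cite{Pop} after the cases of order $p$ and $p^2$ \cite{SOS}, \cite{GM}. For the related problem of lifting in towers see \cite{Dang}, \cite{KR}. We need to control the characters $\theta_P$ for arbitrary jumps, and we give a direct proof that does not use the Oort conjecture. Our equations are modelled on those of \cite{SOS}, \cite{GM} and \cite{BM}. In characteristic zero they become Kummer equations with polynomial right hand side, the shape used in \cite{GM} and, under a restriction on the jumps, in \cite{OW}. We solve them by a dimension count, in which the integral module structure of one layer bounds the number of equations for the next. The hope that this structure would bear on lifting was expressed in \cite{KK}. Theorem \ref{converse} is proved in section \ref{sec4}.

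\section{The structure of relative polydifferentials}\label{sec2}

\subsection{Lifting Jordan blocks}
For a $k[G]$-module $N$ put $N^{(j)}=N^G\cap(\sigma-1)^jN$. If $N$ has finite dimension, then $\dim N^{(j)}$ is the number of its Jordan blocks of size greater than $j$. The next lemma does not need $R$ to be complete.

\begin{lemma}\label{rigid}
Let $M$ be a lattice and let $r_j=\dim\bar M^{(j)}$. Suppose that $\hat G$ can be enumerated as $\psi_0,\dots,\psi_{|G|-1}$ so that each $\psi_j$ has multiplicity $r_j$ in $M\otimes K$. Then
\[
M\cong\bigoplus_{a=1}^{|G|}V_{\{\psi_0,\dots,\psi_{a-1}\}}^{\,r_{a-1}-r_a}.
\]
\end{lemma}

\begin{proof}
The endomorphism $\Pi_a=\prod_{j<a}(\sigma-\psi_j(\sigma))$ reduces to $(\sigma-1)^a$. Its kernel has dimension $r_0+\dots+r_{a-1}$ both on $M\otimes K$ and on $\bar M$. A matrix over a local domain with the same rank on these two fibres is equivalent to a diagonal matrix with entries $0$ and $1$. So $\ker\Pi_a$ maps onto the kernel of $(\sigma-1)^a$ on $\bar M$.

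Decompose $\bar M$ into Jordan blocks, and lift a generator of each block of size $a$ to an element of $\ker\Pi_a$. This defines a homomorphism from the stated sum to $M$. It is an isomorphism after reduction, hence an isomorphism.
\end{proof}

\subsection{Reduction to the branch points}
Let $\cX$ be any lift; its genus plays no role until the proof of theorem \ref{main}. We have $R[[z]]^{G_x}=R[[t]]$, where $t$ is the norm of $z$. So $\cY=\cX/G$ is smooth with special fibre $Y$, and $\pi:\cX\to\cY$ is finite flat.

Let $\cL$ be a $G$-equivariant invertible sheaf on $\cX$ with $H^1(X,\bar\cL)=0$. Choose a section $y_0$ of $\cY$ through a point that is not a branch point, and put $\cL(m)=\cL(m\pi^*y_0)$ for $m\geq0$. The module $H^0(\cL(m))$ is a lattice whose formation commutes with base change. The divisor $\pi^*y_0$ consists of $|G|$ disjoint sections permuted freely by $G$, so $H^0(\cL(m+1))/H^0(\cL(m))\cong R[G]$. Therefore
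\begin{equation}\label{twist}
H^0(\cL(m))\cong H^0(\cL)\oplus R[G]^m .
\end{equation}

Fix $m$ so large that $\pi_*\bar\cL(m)$ is generated by global sections. Since $X\to Y$ is separable, there is $\vartheta\in H^0(\cL(m))$ with
\[
\tau:=\sum_{\gamma\in G}\gamma\bar\vartheta\neq0 .
\]
The element $\sum\gamma$ spans the unique minimal ideal of $k(Y)[G]$. Hence the map $\cO_\cY[G]\to\pi_*\cL(m)$, $1\mapsto\vartheta$, between locally free sheaves of the same rank, is injective on the special fibre. It is therefore injective, and its cokernel $\mathcal Q$ is flat over $R$ with support finite over $R$. So $H^0(\mathcal Q)=\bigoplus_{y\in Y}Q_y$, where the stalks $Q_y$ at the closed points are lattices, almost all zero.

\begin{lemma}\label{local}
The lattices $H^0(\cL)$ and $\bigoplus_yQ_y$ become isomorphic after adding free $R[G]$-modules to each.
\end{lemma}

\begin{proof}
Choose $m'\ge0$ with $H^1(Y,\cO_Y(m'\bar y_0))=0$. Twisting by $\cO_\cY(m'y_0)$ does not change the isomorphism class of $Q_y$, and gives an exact sequence of lattices
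\[
0\to H^0(\cO_\cY(m'y_0))\otimes_RR[G]\to H^0(\cL(m+m'))\to\bigoplus_yQ_y\to0 .
\]
Its $R$-dual ends with a free $R[G]$-module, so the sequence splits. Now use (\ref{twist}).
\end{proof}

In the next two subsections we fix $x\in X$ and write
\[
y=\pi(x),\qquad q=|G_x|,\qquad f=[G:G_x],\qquad d_x=\ord_x\tau .
\]
Modulo $q$, the number $d_x$ is the order at $x$ of any nonzero invariant rational section of $\bar\cL$. In particular $d_x\equiv n\dd_x$ for $\cL=\Omega^{\otimes n}$.

\subsection{On the characteristic zero fibre}
For $P\in\cF_x$ let $\varepsilon_P$ be the character of $G_P$ on the fibre of $\cL$ at $P$. For $\psi\in\hat G$ define $\kappa_P(\psi)$ by
\[
\psi|_{G_P}=\varepsilon_P\,\theta_P^{\kappa_P(\psi)},\qquad 0\leq\kappa_P(\psi)<e_P .
\]
At points with trivial stabilizer put $e_P=1$ and $\kappa_P=0$.

\begin{lemma}\label{generic}
The multiplicity of $\psi$ in $Q_y\otimes K$ is $\frac1q\bigl(d_x-\sum_{P\in\cF_x}\kappa_P(\psi)\bigr)$.
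\end{lemma}

\begin{proof}
The section $\vartheta_\psi=\sum_\gamma\psi(\gamma)^{-1}\gamma\vartheta$ reduces to $\tau$. So its divisor is finite flat over $R$, and exactly $d_x$ of its zeros on $\cX_K$, counted with multiplicity, specialize to $x$.

The $\psi$-part of $\mathcal Q_K$ is the quotient of the invertible sheaf $(\pi_*\cL(m)_K)^\psi$ by $\vartheta_\psi$. Linearizing the action of $G_P$ shows that a generator of this sheaf at $\pi(P)$ vanishes at $P$ to order $\kappa_P(\psi)$. The quotient therefore has length $(\ord_P\vartheta_\psi-\kappa_P(\psi))/e_P$ at $\pi(P)$. If a zero $P$ specializes to $x$, then exactly $q/e_P$ points of its orbit do so. Summing over the orbits gives the formula.
\end{proof}

\subsection{On the special fibre}
The following computation goes back to \cite{VM}.

\begin{lemma}\label{basis}
Let $\mathcal K_0\subset\dots\subset\mathcal K_s$ be the layers of a cyclic extension of degree $p^s$ of fields containing $k$, with group $\langle\rho\rangle$. Let $\xi_i\in\mathcal K_i$ satisfy $\rho^{p^{i-1}}\xi_i=\xi_i+1$, and put $\xi^{[j]}=\prod_i\xi_i^{j_i}$. If $N=\bigoplus_jN_j\xi^{[j]}$ is stable under $\rho$, where the $N_j$ are $k$-subspaces of $\mathcal K_0$, then $N^{(j)}=N_j$ for the group $\langle\rho\rangle$.
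\end{lemma}

\begin{proof}
We have $(\rho-1)^j=\prod_i(\rho^{p^{i-1}}-1)^{j_i}$, and the $i$-th factor is $\mathcal K_{i-1}$-linear. Applying the factors in the order $i=s,\dots,1$ gives $(\rho-1)^j\xi^{[j]}=\prod_i j_i!\in k^\times$. So the kernel of $(\rho-1)^{j+1}$ on $N$ is $\bigoplus_{l\leq j}N_l\xi^{[l]}$, and $(\rho-1)^j$ maps it onto $N_j$.
\end{proof}

\begin{lemma}\label{special}
For $0\leq j<|G|$ we have $\dim\bar Q_y^{(j)}=\lf(d_x-w_{\lfloor j/f\rfloor})/q\rf$. Moreover $\bar Q_y^G$ is a cyclic module over $\hat\cO_{Y,y}=k[[t]]$.
\end{lemma}

\begin{proof}
The $i$-th step of $k((z))/k((t))$ has jump $b_i$. So we can choose Artin--Schreier generators $\xi_i$ as in lemma \ref{basis} with a pole of order $b_i$ in $\mathcal K_i$. Then $\ord_z\xi^{[j]}=-w_j$, and these orders are distinct modulo $q$ by (\ref{cong}). Hence
\[
N':=z^{-d_x}k[[z]]=\bigoplus_{j<q}t^{-\lfloor(d_x-w_j)/q\rfloor}k[[t]]\,\xi^{[j]} .
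\]
The completed stalk $N$ of $\pi_*\bar\cL(m)$ at $y$ is induced from the $k[G_x]$-module $N'\tau$. Induction multiplies the size of each Jordan block by $f$. So lemma \ref{basis} gives
\[
N^{(j)}=t^{-\lfloor(d_x-w_{\lfloor j/f\rfloor})/q\rfloor}k[[t]]\,\tau .
\]
The submodule $\Lambda=k[[t]][G]\bar\vartheta$ is free over $k[G]$, hence injective, and $\Lambda^{(j)}=k[[t]]\tau$. Thus $N\cong\Lambda\oplus\bar Q_y$ over $k[G]$, and the $k[[t]]$-linear projection $N\to\bar Q_y$ induces $N^{(j)}/\Lambda^{(j)}\cong\bar Q_y^{(j)}$. Both assertions follow.
\end{proof}

\subsection{Comparison of the fibres}
Write $\langle a\rangle_e$ for the residue of $a$ modulo $e$ in $[0,e)$. If $P_x\in\cF_x$ is fixed by $G_x$, then exactly $b_i$ other points of $\cF_x$ have $e_P>p^{s-i}$. Therefore
\begin{equation}\label{key}
\sum_{P\in\cF_x\setminus\{P_x\}}\langle j^*\rangle_{e_P}=\sum_{i=1}^sj_ip^{s-i}b_i=w_j .
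\end{equation}

\begin{proposition}\label{bundle}
Let $\cX$ be of OSS type and let $H^1(X,\bar\cL)=0$. Suppose that $\varepsilon_P=\theta_P^n$ for all $x\in\cB$ and $P\in\cF_x\setminus\{P_x\}$. Then $H^0(\cL)$ is the direct sum of a free $R[G]$-module and of the modules $V_{x,n,a}$, for $x\in\cB$ and $1\leq a<q_x$, with multiplicities
\[
\lf (d_x-w_{a-1})/q_x\rf-\lf (d_x-w_a)/q_x\rf .
\]
\end{proposition}

\begin{proof}
Let $x\in\cB$ and $\psi|_{G_x}=\chi_x^{n+j^*}$. Then $\kappa_P(\psi)=\langle j^*\rangle_{e_P}$ for $P\neq P_x$. By lemma \ref{generic} and (\ref{key}), the multiplicity of $\psi$ in $Q_y\otimes K$ is $(d_x-w_j-\kappa_{P_x}(\psi))/q$. This is an integer and $0\leq\kappa_{P_x}(\psi)<q$, so it equals $\lfloor(d_x-w_j)/q\rfloor$.

Enumerate $\hat G$ by listing the $f$ extensions of $\chi_x^{n+j^*}$ for $j=0,1,\dots,q-1$ in turn. By lemma \ref{special} the hypothesis of lemma \ref{rigid} holds for $Q_y$. So $Q_y$ is the sum of a free module and of the $V_{x,n,a}$ with the stated multiplicities. If $y$ is not a branch point, the same lemmas with $q=1$ show that $Q_y$ is free. We conclude by lemma \ref{local} and the Krull--Schmidt theorem.
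\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
(1) Proposition \ref{bundle} applies to $\Omega^{\otimes n}$, and it remains to count the free summands. The $w_j$ represent all classes modulo $q$ and have mean $w_{q-1}/2$, so $\sum_j\lfloor(n\dd_x-w_j)/q\rfloor=(n-\frac12)\dd_x$. Hence
\[
\sum_aa\,\delta_{x,n,a}=\Bigl(n-\frac12\Bigr)\dd_x-q\lf\frac{n\dd_x-w_{q-1}}q\rf
=\Bigl(n-\frac12\Bigr)\dd_x-q\lc\frac{(n-1)\dd_x}q\rc .
\]
The rank of $M_n$ is $(2n-1)(g-1)$, and $g-1=|G|(g_Y-1)+\frac12\sum_{x\in\cB}[G:G_x]\dd_x$. Subtracting the rank of $U_n$ leaves $|G|\delta_n$.

(2) Let $M=H^0(\Omega(\pi^*y_0))$. By proposition \ref{bundle}, $M=M^0\oplus U_1$ with $M^0$ free. All characters of $V_{x,1,a}$ are nontrivial on $G_x$, because $j^*\neq q-1$ for $j<q-1$. So $U_1$ is killed by $\Tr_I=\sum_{\gamma\in I}\gamma$. The invariants of $M\otimes K$ form the space $H^0(\cY_K,\Omega(y_0))$, of dimension $g_Y$. Hence $M^0\cong R[G]^{g_Y}$.

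Taking residues along $\pi^*y_0$ gives an exact sequence
\[
0\to M_1\to M\xrightarrow{\res}J\to0,\qquad J=(\sigma-1)R[G].
\]
Let $\gamma$ generate $I$. The kernel of $\Tr_I$ on $R[G]$ is $J_I=(\gamma-1)R[G]$. It is a direct summand of $R[G]$ over $R$, and is isomorphic to $R[G]/(\Tr_I)=V_{S_I}$. Clearly $\res(U_1)\subset J_I$.

We claim that $\res(U_1)=J_I$. We may assume $I\neq1$. Let $x\in X$ be fixed by $I$, and let $x_0$ lie above $\bar y_0$. Choose a differential $\eta$ on $X$ with simple poles at $x$ and $x_0$ and no other poles. Then $(\gamma-1)\eta$ is regular at $x$, so it lies in $\bar M$. It is killed by $\Tr_I$, and its image under $\res$ generates $\bar J_I$. Its component in $\bar M^0$ is also killed by $\Tr_I$. That component therefore lies in $(\gamma-1)\bar M^0$ and maps into $(\sigma-1)\bar J_I$. So the component in $\bar U_1$ maps to a generator of $\bar J_I$, and the claim follows from Nakayama's lemma.

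The surjection $U_1\to J_I$ splits, since $U_1$ is a module over $R[G]/(\Tr_I)$ and $J_I$ is free over that ring. Let $U_1'$ be its kernel. Then
\[
M_1\cong U_1'\oplus\ker(M^0\to J/J_I),
\]
and the map $M^0\to J/J_I$ is onto. If $I=G$ its target is zero. Otherwise the target is $V_{S'}\neq0$, where $S'$ is the complement of $S_I\cup\{1\}$. As $R[G]$ is local, $M^0$ has a basis whose first vector maps to a generator and whose other vectors map to zero. The kernel is then $\Pi_{S'}(\sigma)R[G]\oplus R[G]^{g_Y-1}$, and $\Pi_{S'}(\sigma)R[G]\cong V_{S_I\cup\{1\}}$.
\end{proof}

\begin{remark}
Proposition \ref{bundle} also decomposes $M_n$, $n\geq2$, for a cyclic group $G\times C$ with $p\nmid|C|$, if $\cX$ is of OSS type for $G$. Indeed, a nontrivial stabilizer $C_x$ has a single fixed point specializing to $x$. We may take it as $P_x$, because the set of $P$ with $\theta_P\neq\chi_x|_{G_P}$ is $C_x$-stable and has at most one element. The map $\cX_K\to\cX_K/C$ is \'etale at the other points of $\cF_x$. So the proposition applies on $\cX/C$ to each $C$-eigensheaf of the direct image of $\Omega^{\otimes n}$.
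\end{remark}

\section{Deformations of Artin--Schreier--Witt towers}\label{sec3}

In this section $\sigma$ is an automorphism of $k[[z]]$ of order $p^s$, with jumps $b_i$ and $u_i$. By the Harbater--Katz--Gabber theorem \cite{Katz}, this action is the completion at infinity of a $\langle\sigma\rangle$-cover $C_s\to\mathbb P^1$ that is \'etale over $\Spec k[T]$ and totally ramified at $\infty$. Let $C_i=C_s/\langle\sigma^{p^i}\rangle$, and let $\bar A_i$ be the coordinate ring of $C_i\setminus\{\infty\}$. We write $\deg$ for the pole order at infinity, normalized by $\deg T=1$, and put $\beta_i=b_i/p^i$.

\subsection{The model}
By (\ref{jumps}) we have $u_i-u_{i-1}=p\beta_i-\beta_{i-1}$. For $i\geq1$ it follows that
\begin{equation}\label{ineq}
p\beta_i\leq u_i=p\beta_i+(p-1)\sum_{l<i}\beta_l<(p+1)\beta_i .
\end{equation}
The last inequality is clear for $i=1$. If it holds for $i-1$, then
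$p(p+1)\beta_i>(p+1)(u_i-u_{i-1})+u_{i-1}\geq pu_i$.

We need the standard form of the tower, as in \cite{Mad}.

\begin{lemma}\label{standard}
We have $\bar A_i=\bar A_{i-1}[\xi_i]/(\xi_i^p-\xi_i-\bar E_i)$ with $\sigma^{p^{i-1}}\xi_i=\xi_i+1$ and $\deg\xi_i=\beta_i$. The monomials
\begin{equation}\label{monomials}
T^m\xi_1^{j_1}\cdots\xi_i^{j_i},\qquad m\geq0,\quad0\leq j_l<p,
\end{equation}
form a basis of $\bar A_i$ and have distinct degrees.
\end{lemma}

\begin{proof}
The second assertion follows from the first, because the sums $\sum_{l\le i} j_l\beta_l$ represent each class of $p^{-i}\Z/\Z$ once. By induction and (\ref{ineq}), every element of $p^{1-i}\Z$ larger than $\beta_i$ is the degree of an element of $\bar A_{i-1}$.

The extension $\bar A_i/\bar A_{i-1}$ is \'etale with group $\Z/p$, so it has an Artin--Schreier equation with $\bar E_i\in\bar A_{i-1}$. If the pole order of $\bar E_i$ on $C_{i-1}$ exceeds the jump $b_i$, then it is divisible by $p$, and we can lower it by subtracting $\varphi^p-\varphi$ with $\varphi\in\bar A_{i-1}$. The process ends with pole order $b_i$.
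\end{proof}

The element $\bar c_i=\sigma\xi_i-\xi_i$ lies in $\bar A_{i-1}$ and has degree at most $\beta_i$.

Let $\zeta$ be a primitive $p^s$-th root of unity. Put $O=W(k)[\zeta]$, $\zeta_i=\zeta^{p^{s-i}}$ for $0\le i\le s$, and $\lambda=\zeta_1-1$. The polynomial
\[
\Phi(\xi,H)=\frac{(H+\lambda\xi)^p-H^p}{\lambda^p}\in O[\xi,H]
\]
is homogeneous of degree $p$, monic in $\xi$, and congruent to $\xi^p-H^{p-1}\xi$ modulo $\lambda$.

\begin{definition}
Let $B$ be a noetherian local domain over $O$ with residue field $k$; characteristic $p$ is allowed. The \emph{tower} of height $0$ over $B$ is $A_0=B[T]$ with trivial action of $\sigma$. A tower of height $i\leq s$ consists of a tower $A_{i-1}$ of height $i-1$ and lifts
\[
c_i\in A_{i-1}^{\leq\beta_i},\qquad E_i\in A_{i-1}^{\leq p\beta_i}
\]
of $\bar c_i$ and $\bar E_i$ such that, with $H_i=\sum_{m=0}^{p^{i-1}-1}\zeta_i^{\,p^{i-1}-1-m}\sigma^mc_i$,
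\begin{equation}\label{Delta}
\Delta(c_i,E_i):=(\sigma-\zeta_{i-1})E_i-\Phi(c_i,\sigma H_i)=0 .
\end{equation}
We then put
\[
A_i=A_{i-1}[\xi_i]/(\Phi(\xi_i,H_i)-E_i),\qquad\sigma\xi_i=\zeta_i\xi_i+c_i .
\]
The monomials (\ref{monomials}) are a $B$-basis of $A_i$, and $A_i^{\leq d}$ denotes the span of those of degree at most $d$. The \emph{coefficients} of the tower are the coordinates of the $c_l$ and $E_l$, $l\leq i$, in these bases.
\end{definition}

Let us check by induction that this makes sense. Since $\sigma^{p^{i-1}}=1$ on $A_{i-1}$, we have
\begin{equation}\label{H}
\zeta_iH_i=\sigma H_i+\lambda c_i .
\end{equation}
The polynomial identity $\Phi(\xi+c,H)=\Phi(\xi,H+\lambda c)+\Phi(c,H)$ now gives
\begin{equation}\label{sigmaPhi}
\sigma\bigl(\Phi(\xi_i,H_i)\bigr)=\zeta_{i-1}\Phi(\xi_i,H_i)+\Phi(c_i,\sigma H_i)
\end{equation}
in $A_{i-1}[\xi_i]$. By (\ref{Delta}), $\sigma$ multiplies the defining relation by $\zeta_{i-1}$, so it acts on $A_i$. We have $\sigma^{p^{i-1}}\xi_i=\zeta_1\xi_i+H_i$, whence $\sigma^{p^i}=1$. The reduction of $H_i$ is $(\sigma^{p^{i-1}}-1)\xi_i=1$, computed in $\bar A_i$, so $A_i$ reduces to $\bar A_i$. The degree bounds make the filtration multiplicative and stable under $\sigma$.

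We record two consequences. Applied in $\bar A_i$, equation (\ref{sigmaPhi}) shows that $\Delta(\bar c_i,\bar E_i)=0$. By (\ref{H}), the element
\[
y_i=H_i+\lambda\xi_i\quad\text{satisfies}\quad\sigma y_i=\zeta_iy_i .
\]

\begin{lemma}\label{smooth}
For a tower over $B$, the scheme $\Spec A_i$ is open in a smooth projective $B$-curve $\mathcal C_i$ with an action of $\sigma$ and special fibre $C_i$. In the geometric generic fibre its complement is one point, and $A_i^{\leq d}$ spans the space of functions that are regular elsewhere and have a pole of order at most $p^id$ there.
\end{lemma}

\begin{proof}
Let $\mathcal C_i=\mathrm{Proj}\bigoplus_{m\geq0}A_i^{\leq m/p^i}$. The graded algebra is finitely generated, is free over $B$, and reduces to $\bigoplus_mH^0(C_i,\cO(m\infty))$. So $\mathcal C_i$ is projective and flat with special fibre $C_i$, and hence smooth. The locus where the element $1$ in degree one is nonzero is $\Spec A_i$.

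In the product of two basis monomials of degrees $d$ and $d'$, the monomial of degree $d+d'$ has a unit coefficient, since this is so in $\bar A_i$. Thus $-\deg$ defines a valuation on the function field of the geometric generic fibre, with value group $p^{-i}\Z$. This is a totally ramified place above $T=\infty$, and the lemma follows.
\end{proof}

\subsection{On towers in positive characteristic}
Let $\ell_i=\dim\bar A_{i-1}^{\leq\beta_i}$ and $\Gamma_i=\sum_{l=1}^i(\ell_l+1)$.

\begin{lemma}\label{trdeg}
If $B$ has characteristic $p$, then the coefficients of a tower of height $i\geq1$ over $B$ generate a field of transcendence degree at most $u_i+\Gamma_i$ over $k$.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be an algebraic closure of $\mathrm{Frac}(B)$. Since $H_i\neq0$, the cover $\mathcal C_{i,\mathbb K}\to\mathbb P^1_{\mathbb K}$ is Galois with group $\Z/p^i$ generated by $\sigma$. By Artin--Schreier--Witt theory and partial fractions it is given by a sum, over the branch points $\alpha$, of Witt vectors $(\varphi_{\alpha,1},\dots,\varphi_{\alpha,i})$. Here $\varphi_{\alpha,l}$ is a polynomial in $(T-\alpha)^{-1}$, or in $T$ if $\alpha=\infty$, all of whose exponents are prime to $p$. The last upper jump at $\alpha$ is $m_\alpha=\max_lp^{i-l}\deg\varphi_{\alpha,l}$, where degrees are those of polynomials \cite[Thm.~1.1]{Ga}. Assigning $p^{i-l}d$ to the term with exponent $d$ in $\varphi_{\alpha,l}$, we see that the vector at $\alpha$ has at most $m_\alpha$ nonzero coefficients.

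The conductor-discriminant formula gives
\[
2g(\mathcal C_{i,\mathbb K})-2g(\mathcal C_{i-1,\mathbb K})=(p^i-p^{i-1})\Bigl(-2+\sum_\alpha(m_\alpha+1)\Bigr).
\]
By lemma \ref{smooth} these genera are those of $C_i$ and $C_{i-1}$. So $\sum_\alpha(m_\alpha+1)=u_i+1$. As $\infty$ is a branch point, the finite branch points and the coefficients of the Witt vectors are at most $u_i$ elements of $\mathbb K$. Thus the cover, together with $\sigma$ and $T$, is defined over an algebraically closed field $\mathbb K_0$ of transcendence degree at most $u_i$ over $k$.

For $l\leq i$, the space $A_l^{\leq\beta_l}\otimes\mathbb K$ has dimension $\ell_l+1$, and it is defined over $\mathbb K_0$ by lemma \ref{smooth}. Adjoin to $\mathbb K_0$ the coordinates of $\xi_l$ in a $\mathbb K_0$-basis of this space, for each $l$. These are $\Gamma_i$ elements in all. Over the resulting field the monomials (\ref{monomials}) are defined, and so are $c_l=\sigma\xi_l-\xi_l$, $H_l$ and $E_l=\Phi(\xi_l,H_l)$. This field therefore contains the coefficients.
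\end{proof}

\subsection{Lifting to characteristic zero}

\begin{proposition}\label{towers}
For $0\leq i\leq s$ there is a tower of height $i$ over a domain $B_i$ of characteristic zero, such that $B_i$ is a localization of the $O$-algebra generated by the coefficients and $\dim B_i\geq1+u_i+\Gamma_i$.
\end{proposition}

\begin{proof}
Take $B_0=O$. Suppose that $B_{i-1}$ has been constructed, and let $L=A_{i-1}^{\leq p\beta_i}$. This is a lattice over $B_{i-1}$, of rank $\ell'$ say, for the cyclic group of order $p^{i-1}$.

We first determine its structure. For $0\leq j<p^{i-1}$ let $r_j$ be the number of integers $m\geq0$ with $m+\sum_lj_l\beta_l\leq p\beta_i$. By lemma \ref{basis}, $\dim\bar L^{(j)}=r_j$. In characteristic zero $\deg y_l=\beta_l$, so the elements $T^m\prod_ly_l^{j_l}$ of degree at most $p\beta_i$ form a basis of the generic fibre of $L$. They are eigenvectors, and the eigenvalue $\prod_l\zeta_l^{j_l}$ occurs $r_j$ times. By lemma \ref{rigid}, $L$ is a direct sum of modules $V_S$.

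The eigenvalue $\zeta_{i-1}$ belongs to the elements $T^my_{i-1}$, where $y_0=1$, so its multiplicity is $\mu=u_i-u_{i-1}+1$. Each summand in which it occurs maps onto $B_{i-1}$ by $Z\mapsto\zeta_{i-1}$. We obtain a surjection
\[
\phi:L\to B_{i-1}^{\,\mu},\qquad\phi\circ\sigma=\zeta_{i-1}\phi .
\]

Now adjoin to $B_{i-1}$ the $\ell_i+\ell'$ coordinates of indeterminate elements $c_i\in A_{i-1}^{\leq\beta_i}$ and $E_i\in L$. Let $B'$ be the localization of this polynomial ring at the closed point given by $(\bar c_i,\bar E_i)$. The element $\Delta=\Delta(c_i,E_i)$ lies in $L\otimes B'$ and reduces to zero. By (\ref{H}),
\[
\lambda^p\Delta=(\sigma-\zeta_{i-1})(\lambda^pE_i+H_i^p).
\]
Since $B'$ is a domain of characteristic zero, $\phi(\Delta)=0$. The kernel of $\phi$ is a free direct summand of rank $\ell'-\mu$. So the coordinates of $\Delta$ generate a proper ideal $\mathfrak a\subset B'$ with $\ell'-\mu$ generators.

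Let $B_i$ be an integral quotient of $B'/\mathfrak a$ of maximal dimension. It carries a tower of height $i$, and
\[
\dim B_i\geq\dim B_{i-1}+\ell_i+\ell'-(\ell'-\mu)\geq1+u_i+\Gamma_i .
\]
If $B_i$ had characteristic $p$, it would be a localization of the $k$-algebra generated by the coefficients. Lemma \ref{trdeg} would then give $\dim B_i\leq u_i+\Gamma_i$. So $B_i$ has characteristic zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{exist}]
Let $x\in\cB$. Apply proposition \ref{towers} to a generator of $G_x$, taking for $\zeta$ the value of $\chi_x$ on it. In the completion of $B_s$ the element $p$ is not a zero divisor, so it is part of a system of parameters. Dividing by a minimal prime over the other parameters gives a domain of characteristic zero that is finite over $O$. Let $R$ be its normalization, and consider the lift $\mathcal C_s\otimes R$ of $C_s$.

On its geometric generic fibre the point at infinity is fixed by $G_x$, and $b_s$ further points have nontrivial stabilizer. The function $y_s$ is an eigenvector for the faithful character $\chi_x$, so it vanishes at each of them. Its only pole has order $b_s$, so these zeros are simple. Thus $y_s$ is a local parameter at each such point $P$, and $\theta_P=\chi_x|_{G_P}$. Completing at $\infty\in C_s$ gives a lift of the local action at $x$ with the required characters.

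Enlarge $R$ so that it serves for all $x$ and contains the $|G|$-th roots of unity. By the local-global principle (\cite[Part III]{GM}, \cite[\S3.3]{BM}), any given lifts over $R$ of the local actions at the points of $\cB$ are induced by a lift of $(X,G)$ over $R$. This lift is of OSS type.

It is classified by a homomorphism from the universal deformation ring to $R$. Let $R'$ be the quotient of that ring by a minimal prime contained in the kernel. Over the connected scheme $\Spec R'[1/p]$ the fixed schemes are finite \'etale and the characters $\theta_P$ are locally constant. So the universal curve over $R'$ is of OSS type as well.
\end{proof}

\section{On lifts that are not of OSS type}\label{sec4}

\subsection{A numerical criterion}
Let $\cX$ be any lift. We use the notation of section \ref{sec2} for $\cL=\Omega^{\otimes n}$, $n\geq2$. Note that $\kappa_P(\psi)$, for $P\in\cF_x$, depends only on $\psi|_{G_x}$.

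\begin{proposition}\label{criterion}
The lattice $M_n$ is a direct sum of cyclic modules if and only if, for every $x\in\cB$, the two lists
\[
\Bigl(\sum_{P\in\cF_x}\kappa_P(\psi)\Bigr)_{\psi\in\hat G_x}
\qquad\text{and}\qquad
\bigl(w_j+\langle n\dd_x-w_j\rangle_q\bigr)_{0\leq j<q}
\]
agree up to order. In that case the sets $S$ for which $V_S$ is a summand of a given $Q_y$ are totally ordered by inclusion.
\end{proposition}

\begin{proof}
By lemma \ref{local} and the Krull--Schmidt theorem, $M_n$ is a sum of cyclic modules if and only if every $Q_y$ is. Away from the branch points $Q_y$ is free. At a branch point, by lemmas \ref{generic} and \ref{special}, the lists agree exactly when the multiplicities of the characters in $Q_y\otimes K$ are the numbers $\dim\bar Q_y^{(j)}$ in some order. So the condition is sufficient, by lemma \ref{rigid}.

Conversely, let $Q_y=\bigoplus_lV_{S_l}$. For $\psi\in\hat G$ let $W_\psi\subset\bar Q_y^G$ be the image of the $\psi$-eigenmodule of $Q_y$. The ring $\cO_{\cY,y}$ acts on $Q_y$ and commutes with $G$, so $W_\psi$ is a $k[[t]]$-submodule. By lemma \ref{special}, $\bar Q_y^G$ is cyclic over $k[[t]]$. Hence the $W_\psi$ are totally ordered by inclusion.

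The $\psi$-eigenmodule of $V_S$ is zero if $\psi\notin S$. Otherwise it is generated by $\Pi_{S\setminus\{\psi\}}(\sigma)$, which reduces to a generator of the line $\bar V_S^G$. Thus
\[
W_\psi=\bigoplus_{l:\ \psi\in S_l}\bar V_{S_l}^G .
\]
If there were $\psi\in S_1\setminus S_2$ and $\psi'\in S_2\setminus S_1$, then $W_\psi$ and $W_{\psi'}$ would be incomparable. So the $S_l$ are totally ordered. The multiplicities of the characters, in decreasing order, are then the numbers $\#\{l:|S_l|>j\}=\dim\bar Q_y^{(j)}$.
\end{proof}

\subsection{Proof of theorem \ref{converse}}
For lifts of OSS type, (b) follows from theorem \ref{main}, and (b) implies (c). Assume (c) and fix $x\in\cB$. We shall compare the variances of the two lists in proposition \ref{criterion}.

Choose a faithful character $\chi$ of $G_x$, and define integers $0<h_P<e_P$, prime to $p$, by $\chi|_{G_P}=\theta_P^{h_P}$. They are constant on $G_x$-orbits. The first list consists of the values
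\[
F(n,m)=\sum_{P\in\cF_x}\langle mh_P-n\rangle_{e_P},\qquad m\in\Z/q .
\]
By lemma \ref{generic} we have $F(n,m)\equiv n\dd_x\pmod q$. For $n=q$ and $m=1$ this gives
\begin{equation}\label{sum}
\sum_{P\in\cF_x}h_P\equiv0\pmod q .
\end{equation}
Define $F'$ in the same way from the numbers $h_P'$, where $h'_P=-b_s$ at one point fixed by $G_x$ and $h_P'=1$ elsewhere. By (\ref{key}) and (\ref{cong}),
\[
F'(n,n+j^*)=w_j+\langle n\dd_x-w_j\rangle_q .
\]
So (c) implies that $F$ and $F'$ have the same distribution on $(\Z/q)^2$.

Let $(n,m)$ be uniformly distributed, let $P,P'\in\cF_x$, and put $e=\gcd(e_P,e_{P'},h_P-h_{P'})$. The pair $(mh_P-n,\,mh_{P'}-n)$ is uniformly distributed on the pairs in $\Z/e_P\times\Z/e_{P'}$ that agree modulo $e$. So the corresponding terms of $F$ have the same remainder on division by $e$, and this remainder and the two quotients are independent. Their covariance is therefore
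\[
\frac{e^2-1}{12}=\frac{1-p^{-2}}{12}\sum_{r\geq1,\ p^r\mid e}p^{2r}.
\]

For $1\leq r\leq s$ let $\cF^r=\{P\in\cF_x:e_P\geq p^r\}$, a set of $b_{s-r+1}+1$ points. Divide it into classes according to $h_P$ modulo $p^r$, and let $D_r$ be the number of unordered pairs of points in different classes. The variance of $F$ is then $\frac{1-p^{-2}}{12}\sum_rp^{2r}(|\cF^r|^2-2D_r)$. Put $a=\min(s,v_p(b_s+1))$. Comparing with $F'$ we obtain
\begin{equation}\label{variance}
\sum_{r=1}^sp^{2r}D_r=\sum_{r=a+1}^sp^{2r}b_{s-r+1}.
\end{equation}
If $D_r\neq0$ then $D_r\geq b_{s-r+1}$, with equality only if there are exactly two classes and one of them is a single point.

\smallskip
\emph{Case 1: $D_r\neq0$ for all $r>a$.} By (\ref{variance}), $\cF^r$ is one class for $r\leq a$. For $r>a$ it has two classes, one of them a single point. If $a=s$, let $P_x$ be any point of $\cF^s$. If $a<s$, let $\{P_x\}$ be a class in $\cF^{a+1}$. Classes are $G_x$-stable, so $P_x\in\cF^s$, and $\{P_x\}$ is a class in every $\cF^r$ with $r>a$.

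In both cases $\cF^r\setminus\{P_x\}$ lies in one class for every $r$. Choose $P_1\in\cF^s\setminus\{P_x\}$. Then $h_P\equiv h_{P_1}\pmod{e_P}$ for all $P\neq P_x$. This is the OSS condition at $x$, with $\chi_x=\theta_{P_1}$.

\smallskip
\emph{Case 2: $D_{r_1}=0$ for some $r_1>a$.} Take $r_1$ minimal and put $\nu=s-r_1+1$, so that $1\leq\nu\leq s-a$. Let $h$ be an integer with $h_P\equiv h\pmod{p^{r_1}}$ on $\cF^{r_1}$. Orbits outside $\cF^s$ have size divisible by $p$, so (\ref{sum}) gives $p\mid b_1+1$. By (\ref{jumps}),
\begin{equation}\label{growth}
b_j-b_{j-1}\geq(p-1)p^{2j-3}\qquad(j\geq2).
\end{equation}
Hence $|\cF^{r_1}|=b_\nu+1\geq p^\nu$.

By (\ref{sum}) again, $\sum_P(h_P-h)$ has valuation exactly $a$. So there is a point $P'$, with orbit of size $p^c$, such that $v=v_p(h_{P'}-h)$ satisfies $c+v\leq a$. As $v<r_1$, the point $P'$ is not in $\cF^{r_1}$. Hence $c\geq\nu$, and $v+1\leq\min(a,s-c)$. Thus $P'\in\cF^{v+1}$, and its class there has at least $p^\nu$ points and is disjoint from $\cF^{r_1}$. Put $i=s-v$, so that $i\geq s-a+c\geq2\nu$. We find
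\[
D_{v+1}\geq p^\nu(b_i+1-p^\nu).
\]
For $a<r<r_1$ we have $D_r\geq b_{s-r+1}$. So (\ref{variance}), (\ref{ineq}) and $u_j\leq p^{j-i}u_i$ give
\[
D_{v+1}\leq\sum_{j=1}^\nu p^{2(i-j)}b_j\leq\nu p^{i-1}u_i<\nu\Bigl(1+\frac1p\Bigr)b_i .
\]
Together these bounds yield
\begin{equation}\label{final}
(p^\nu-\nu-\nu/p)\,b_i<p^\nu(p^\nu-1).
\end{equation}
By (\ref{growth}), $b_i\geq b_{2\nu}>(p-1)p^{4\nu-3}\geq p^\nu(p^\nu-1)$. The first factor in (\ref{final}) is at least $1$ unless $(p,\nu)=(2,1)$. So case 2 is impossible for odd $p$, and the theorem is proved for these primes.

\smallskip
For $p=2$ and $\nu=1$, inequality (\ref{final}) reads $b_i<4$. So $i=2$ and $(b_1,b_2)=(1,3)$. Then $v=s-2$, $c=1$ and $a=s-1$. Also $v\geq1$, since $h$ and $h_{P'}$ are odd, so $q\geq8$. The right side of (\ref{variance}) is $4^s$, and $D_{s-1}\geq4$. So all other $D_r$ vanish. After changing $\chi$ to make $h=1$, we have $h_P=1+q/4$ at the two points with $e_P=q/2$, and $h_P=1$ elsewhere. As $1+q/4$ is its own inverse modulo $q/2$, this is the configuration in the theorem.

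It remains to see that this configuration satisfies the condition of proposition \ref{criterion} for every $n$. By (\ref{sum}), $-b_s\equiv1+q/2\pmod q$. For even $m$ it follows that $F(n,m)=F'(n,m)$. For odd $m$ write
\[
\langle m-n\rangle_q=l+\epsilon_1q/4+\epsilon_2q/2,\qquad0\leq l<q/4,\quad\epsilon_1,\epsilon_2\in\{0,1\}.
\]
The four points of $\cF^{s-1}$ contribute $4l+q/2+\epsilon_2q$ to $F$ and $4l+q/2+\epsilon_1q$ to $F'$. The other points contribute the same function of $l$ to both. Exchanging $\epsilon_1$ and $\epsilon_2$ preserves the parity of $m$, so the two lists agree. \qed

\smallskip
We do not know whether the additional configuration for $p=2$ is realized by a lift.

\section{Examples}

\subsection{On the Klein quartic}\label{secKlein}
The Klein quartic has potentially good reduction at $p=7$ \cite{El}. Let $\cX$ be its smooth model over a finite extension of $W(k)[\zeta_7]$, and let $G$ be a group of automorphisms of order $7$. By the Riemann--Hurwitz formula the special fibre has one ramified point $x$, with $b_1=2$ and $\dd_x=18$. The numbers $\lfloor(2\dd_x-w_j)/7\rfloor$ are $5,4,4,4,4,3,3$. By lemmas \ref{local} and \ref{special}, the six-dimensional module $\bar M_2$ has Jordan blocks of sizes $1$ and $5$.

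On $M_1\otimes K$ a suitable generator has eigenvalues $\zeta_7,\zeta_7^2,\zeta_7^4$. So $M_2\otimes K=\mathrm{Sym}^2(M_1\otimes K)$ contains each nontrivial character once. If $M_2$ were decomposable, both summands would have cyclic reduction, and we would have $M_2\cong V_S\oplus V_{S'}$ with $S$ and $S'$ nonempty and disjoint. This contradicts proposition \ref{criterion}. Hence $M_2$ is indecomposable, although its reduction is decomposable.

\subsection{On a theorem of Karanikolopoulos and Kontogeorgis}\label{secKK}
Let $|G|=p$ and $m=pq_0-l$ with $1\leq l\leq p-1$. The generic fibre of the Bertin--M\'ezard family with jump $m$ is
\[
y^p=\lambda^pT^l+A(T)^p ,
\]
where $A$ is monic of degree $q_0$ and $\sigma y=\zeta y$. The right side has $m+1$ distinct roots, and all are simple except for $T=0$ when $l>1$ \cite[\S2.2]{KK}. Above a simple root $y$ is a local parameter. So the family is of OSS type with $\chi_x(\sigma)=\zeta$.

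Here $\dd_x=(p-1)(m+1)$ and $w_a=am$. For $n\geq2$ theorem \ref{main} gives
\[
M_n\cong R[G]^{\delta_n}\oplus\bigoplus_{a=1}^{p-1}\Bigl(R[G]\Big/\prod_{j=n}^{n+a-1}(\sigma-\zeta^j)\Bigr)^{\delta_{x,n,a}},
\]
where $\delta_n=\lceil(n-1)(p-1)(m+1)/p\rceil-2n+1$ and
\[
\delta_{x,n,a}=\lc\frac{n(m+1)+am}p\rc-\lc\frac{n(m+1)+(a-1)m}p\rc .
\]
For $n=1$ there is no free summand. The summand with eigenvalues $\zeta,\dots,\zeta^a$ occurs $q_0+\lceil al/p\rceil-\lceil(a+1)l/p\rceil$ times if $a\leq p-2$, and $q_0-1$ times if $a=p-1$. This is the main theorem of \cite{KK}, where that summand is called $V_{a-1}$.

\begin{thebibliography}{99}

\bibitem{BM} J.~Bertin and A.~M\'ezard, \emph{D\'eformations formelles des rev\^etements sauvagement ramifi\'es de courbes alg\'ebriques}, Invent. Math. \textbf{141} (2000), 195--238.

\bibitem{BCK} F.~M. Bleher, T.~Chinburg and A.~Kontogeorgis, \emph{Galois structure of the holomorphic differentials of curves}, J. Number Theory \textbf{216} (2020), 1--68.

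\bibitem{BW} F.~M. Bleher and A.~Wood, \emph{The Galois module structure of holomorphic poly-differentials and Riemann--Roch spaces}, arXiv:2110.10789.

\bibitem{CKK} H.~Charalambous, K.~Karagiannis and A.~Kontogeorgis, \emph{The relative canonical ideal of the Artin--Schreier--Kummer--Witt family of curves}, arXiv:1905.05545.

\bibitem{CW} C.~Chevalley and A.~Weil, \emph{\"Uber das Verhalten der Integrale erster Gattung bei Automorphismen des Funktionenk\"orpers}, Abh. Math. Sem. Univ. Hamburg \textbf{10} (1934), 358--361.

\bibitem{Dang} H.~Dang, \emph{The Hurwitz tree obstruction for the refined local lifting problem}, arXiv:2405.01845.

\bibitem{DV} H.~Dang and A.~Vasiu, \emph{On lifting representations and actions on curves of the metacyclic groups $C_{p^s}\rtimes C_m$}, arXiv:2609.03191.

\bibitem{El} N.~D. Elkies, \emph{The Klein quartic in number theory}, The Eightfold Way, MSRI Publ. 35, Cambridge Univ. Press, 1999, 51--101.

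\bibitem{Gar} J.~Garnek, \emph{$p$-group Galois covers of curves in characteristic $p$}, arXiv:2201.04861.

\bibitem{Ga} M.~A. Garuti, \emph{Linear systems attached to cyclic inertia}, Arithmetic Fundamental Groups and Noncommutative Algebra, Proc. Sympos. Pure Math. 70, Amer. Math. Soc., 2002, 377--386.

\bibitem{GM} B.~Green and M.~Matignon, \emph{Liftings of Galois covers of smooth curves}, Compositio Math. \textbf{113} (1998), 237--272.

\bibitem{KR} J.~Kalita and A.~Ray, \emph{The refined local lifting conjecture for metacyclic groups}, arXiv:2611.29297.

\bibitem{Kar} S.~Karanikolopoulos, \emph{On holomorphic polydifferentials in positive characteristic}, Math. Nachr. \textbf{285} (2012), 852--877.

\bibitem{KK} S.~Karanikolopoulos and A.~Kontogeorgis, \emph{Integral representations of cyclic groups acting on relative holomorphic differentials of deformations of curves with automorphisms}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2369--2383; arXiv:1203.0768.

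\bibitem{Katz} N.~M. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier \textbf{36} (1986), no.~4, 69--106.

\bibitem{Mad} D.~J. Madden, \emph{Arithmetic in generalized Artin--Schreier extensions of $k(x)$}, J. Number Theory \textbf{10} (1978), 303--323.

\bibitem{Nak} S.~Nakajima, \emph{Action of an automorphism of order $p$ on cohomology groups of an algebraic curve}, J. Pure Appl. Algebra \textbf{42} (1986), 85--94.

\bibitem{OW} A.~Obus and S.~Wewers, \emph{Cyclic extensions and the local lifting problem}, Ann. of Math. (2) \textbf{180} (2014), 233--284.

\bibitem{Pop} F.~Pop, \emph{The Oort conjecture on lifting covers of curves}, Ann. of Math. (2) \textbf{180} (2014), 285--322.

\bibitem{SOS} T.~Sekiguchi, F.~Oort and N.~Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 345--375.

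\bibitem{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{VM} R.~C. Valentini and M.~L. Madan, \emph{Automorphisms and holomorphic differentials in characteristic $p$}, J. Number Theory \textbf{13} (1981), 106--115.

\end{thebibliography}

\end{document}
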